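# Multirelations as polynomials: short proofs of the Furusawa–Struth theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furusawa and Struth proved that the multirelations over any set form a boolean c-quantale. We give a short proof from the definitions. A multirelation is a tuple of polynomials, parallel composition is multiplication, and sequential composition is substitution. Three of the eleven axioms then follow by interchanging a double product, and the other eight are calculations with the scalars 0 and 1. We also give a short proof of their isomorphism theorem for subidentities and vectors in abstract c-lattices. That proof shows that one of the eleven axioms is redundant.

## 1. The theorems

A *multirelation* over a set $X$ is a subset of $X\times 2^X$. The set $\mathscr M(X)$ of all multirelations carries Peleg's sequential and parallel compositions [7]:

$$R\cdot S=\Big\{\Big(a,\bigcup_{b\in B}A_b\Big) : (a,B)\in R,\ (b,A_b)\in S\text{ for all }b\in B\Big\},$$

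$$R\parallel S=\{(a,A\cup B) : (a,A)\in R,\ (a,B)\in S\}.$$

Its constants are

$$0=\emptyset,\quad U=X\times 2^X,\quad \sigma=\{(a,\{a\}):a\in X\},\quad \pi=X\times\{\emptyset\},\quad \bar\pi=U\setminus\pi .$$

The last three are written $1_\sigma,1_\pi,\overline 1_\pi$ in [1]. Sequential composition is not associative.

A *c-lattice* [1, §7] is a bounded distributive lattice $(L,+,\sqcap,0,U)$ with operations $\cdot,\parallel$ and constants $\sigma,\pi,\bar\pi$ such that:

**(P)** $\parallel$ is associative and commutative, has unit $\pi$, and distributes over finite joins, including the empty join $0$;

**(S)** $\cdot$ has two-sided unit $\sigma$, preserves finite joins (including $0$) in its left argument, and is monotone in its right argument;

and the following axioms hold:

$$
\begin{array}{ll}
\text{(cl1)} & x\cdot\pi+x\cdot\bar\pi=x\cdot U\\
\text{(cl2)} & \pi\sqcap(x+\bar\pi)=x\cdot 0\\
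\text{(cl3)} & x\cdot(y\parallel z)\le (x\cdot y)\parallel(x\cdot z)\\
\text{(cl4)} & z\parallel z\le z\ \Rightarrow\ (x\parallel y)\cdot z=(x\cdot z)\parallel(y\cdot z)\\
\text{(cl5)} & x\cdot(y\cdot(z\cdot 0))=(x\cdot y)\cdot(z\cdot 0)\\
\text{(cl6)} & (x\cdot 0)\cdot y=x\cdot(0\cdot y)\\
\text{(cl7)} & \sigma\parallel\sigma=\sigma\\
\text{(cl8)} & ((x\cdot\pi)\parallel\sigma)\cdot y=(x\cdot\pi)\parallel y\\
\text{(cl9)} & ((x\sqcap\sigma)\cdot\pi)\parallel\sigma=x\sqcap\sigma\\
\text{(cl10)} & ((x\sqcap\bar\pi)\cdot\pi)\parallel\sigma=\sigma\sqcap((x\sqcap\bar\pi)\cdot\bar\pi)\\
\text{(cl11)} & ((x\sqcap\bar\pi)\cdot\pi)\parallel\bar\pi=(x\sqcap\bar\pi)\cdot\bar\pi .
\end{array}
$$

A *c-quantale* is a complete c-lattice in which (P) and (S) hold for arbitrary joins. It is *boolean* if its lattice is.

The main theorem of [1] says that this system, the strongest of its four layers of axioms, is sound.

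**Theorem 1** ([1, Theorem 12.1]). *For every set $X$, the multirelations over $X$, ordered by inclusion, form a boolean c-quantale.*

The principal structural result of [1] concerns arbitrary c-lattices. Define the *domain* $d(x)=(x\cdot\pi)\parallel\sigma$ and the sets of sequential subidentities, terminal elements, vectors and nonterminal elements:

$$\mathscr S=\{x:x\le\sigma\},\qquad \mathscr T=\{x:x\cdot\pi=x\},$$

$$\mathscr V=\{x:(x\cdot\pi)\parallel U=x\},\qquad \mathscr N=\{x:x\cdot0=0\}.$$

As in the proof of [1, Proposition 10.2], the nonterminal versions of the first three sets are $d(\mathscr N)$, $\mathscr N\cdot\pi$ and $\mathscr V'=\mathscr N\cdot\bar\pi$.

**Theorem 2** ([1, Propositions 10.1–10.4]). *In every c-lattice, $d(\mathscr N)=\mathscr S$ and $\mathscr N\cdot\pi=\mathscr T$. The sets $\mathscr S,\mathscr T,\mathscr V,\mathscr V'$ are closed under $+$, $\sqcap$ and $\parallel$. The following maps are bijections that preserve these operations and the least and greatest elements:*

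$$
\begin{array}{lll}
\mathscr S\to\mathscr T, & x\mapsto x\cdot\pi, & \text{with inverse } d;\\
\mathscr S\to\mathscr V, & x\mapsto x\cdot U, & \text{with inverse } d;\\
\mathscr S\to\mathscr V', & x\mapsto x\cdot\bar\pi, & \text{with inverse } d;\\
\mathscr T\to\mathscr V, & x\mapsto x\parallel U, & \text{with inverse } x\mapsto x\cdot\pi;\\
\mathscr T\to\mathscr V', & x\mapsto x\parallel\bar\pi, & \text{with inverse } x\mapsto x\cdot\pi.
\end{array}
$$

*The map $\mathscr V\to\mathscr T$ also preserves sequential composition.*

## 2. Earlier proofs and what is new

**Earlier proofs.** In [1], Theorem 1 is verified law by law. The proof passes through Propositions 4.1, 5.1 and 7.2. These rest on three lists of set-theoretic laws (Lemmas 2.1, 2.2 and 3.2) and on the calculations of [2]. One inclusion of (cl4) is proved in the text, by manipulating second-order formulas and patching choice functions. The other details are left to [2] and to an Isabelle development [3]. For Theorem 2, the inverse laws are reduced to twelve identities. Most of these, and all the preservation laws, are left to [3].

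Later work introduced other tools. Furusawa, Kawahara, Struth and Tsumagari [4] express sequential composition through the *Peleg lifting*. They prove associativity for union-closed multirelations in a relational calculus, using residuals, power subidentities and decompositions into partial functions. Furusawa, Guttmann and Struth [5, §3.3] define infinitary parallel composition and state that composing on the right with a union-closed multirelation distributes over it. I know of no later proof of either theorem as a whole that simplifies the one in [1–3].

**What is new.** The contribution is the two proofs, which invoke no earlier result about multirelations or c-lattices.

- For Theorem 1, we write sequential composition as a sum of products. One interchange rule then gives (cl3), (cl4) and (cl5), and the last two become cases of the same lemma. No patching of functions or relational calculus is needed. The remaining axioms take one line each.
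- For Theorem 2, we show that the four sets are copies of $\mathscr T$ under the map $t\mapsto t\parallel c$, for four constants $c$. One argument replaces the separate checks for each map and each operation.
- As a by-product, (cl10) follows from the other axioms. Whether the axioms could be reduced was left open in [1, §7].

**Borrowed ideas.** Composing alternating transitions by substitution is familiar from the boolean automata of Brzozowski and Leiss [6]. Here we substitute into formal polynomials, which do not satisfy the absorption law. Our product is the parallel composition of [5], and our $S^B$ is a row of the Peleg lifting of [4]. Lemma 3 is a common form of (cl4) and the distributive law in [5].

## 3. Proof of Theorem 1

### Polynomials

Let $Q$ be the set of all families of subsets of $X$. Write unions in $Q$ as sums, and for any index set $I$ define

$$\prod_{i\in I}p_i=\Big\{\bigcup_{i\in I}A_i : A_i\in p_i\text{ for all }i\in I\Big\}.$$

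Binary products are written $pq$. Put

$$0=\emptyset,\qquad 1=\{\emptyset\},\qquad u=2^X,\qquad n=2^X\setminus\{\emptyset\},\qquad v_a=\{\{a\}\}.$$

The empty product is $1$. We call $0$ and $1$ *scalars*. Every $p\in Q$ equals $\sum_{B\in p}\prod_{b\in B}v_b$, so it can be read as a possibly infinite polynomial in the idempotent variables $v_b$.

Two familiar rules hold for arbitrary index sets. (Both use the axiom of choice; see Section 5.)

*Distribution.* A product of sums is the sum of all products obtained by selecting one summand from each factor. Indeed, choosing a member of each union amounts to choosing a summand of each and then a member of that summand.

*Interchange.* For $E\subseteq I\times J$,

$$\prod_{i\in I}\ \prod_{j:(i,j)\in E}p_{ij}=\prod_{j\in J}\ \prod_{i:(i,j)\in E}p_{ij}.$$

Indeed, both sides consist of the sets $\bigcup_{(i,j)\in E}A_{ij}$ with $A_{ij}\in p_{ij}$.

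Identify a multirelation $R$ with its tuple of *rows* $R_a=\{A:(a,A)\in R\}\in Q$. The rows of $0,\pi,\bar\pi,U,\sigma$ at $a$ are $0,1,n,u,v_a$. Define the substitution of a multirelation $S$ into $p\in Q$ by

$$p[S]=\sum_{B\in p}S^B,\qquad\text{where } S^B=\prod_{b\in B}S_b .$$

The definitions of the two compositions now read

$$(R\parallel S)_a=R_aS_a,\qquad (R\cdot S)_a=R_a[S].$$

### The lattice, (P) and (S)

As a power set, $\mathscr M(X)$ is a complete boolean algebra. The product in $Q$ is associative and commutative with unit $1$, because union is so with unit $\emptyset$. Together with distribution, this gives (P) for arbitrary joins.

By its definition, $p[S]$ preserves arbitrary sums in $p$ and is monotone in $S$. Also $v_a[S]=S_a$, and $p[\sigma]=p$ because $\sigma^B=\{B\}$. This gives (S) for arbitrary joins.

### Axioms (cl3), (cl4) and (cl5)

Interchange gives $(S\parallel T)^B=S^BT^B$. Hence

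$$p[S\parallel T]=\sum_{B\in p}S^BT^B\ \subseteq\ \sum_{B,C\in p}S^BT^C=p[S]\,p[T],$$

which is **(cl3)**.

Call $q\in Q$ *$I$-idempotent* if $\prod_{j\in J}q=q$ for every nonempty $J\subseteq I$. The inclusion $\supseteq$ is automatic, since we may choose the same set in every factor. Thus $qq\subseteq q$ makes $q$ $\{1,2\}$-idempotent. The families $0,1,n,u$ are closed under nonempty unions, so they are $I$-idempotent for every $I$.

**Lemma 3.** *If every row of $T$ is $I$-idempotent, then $\big(\prod_{i\in I}p_i\big)[T]=\prod_{i\in I}p_i[T]$.*

*Proof.* For any sets $B_i\subseteq X$, interchange and idempotence give

$$\prod_{i\in I}T^{B_i}=\prod_{b\in\bigcup_iB_i}\ \prod_{i:\,b\in B_i}T_b=T^{\bigcup_iB_i}.$$

Sum over all choices of $B_i\in p_i$. By distribution, the left side sums to $\prod_i p_i[T]$. By definition, the right side sums to $(\prod_ip_i)[T]$. ∎

The case $I=\{1,2\}$ is **(cl4)**.

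For (cl5), let $T=z\cdot0$. We have $p[0]=p\cap1$, since a nonempty product of zeros is $0$. So the rows of $T$ are scalars, and the lemma applies for every $I$:

$$p[S][T]=\sum_{B\in p}\Big(\prod_{b\in B}S_b\Big)[T]=\sum_{B\in p}\ \prod_{b\in B}S_b[T]=p[S\cdot T].\tag{1}$$

This is **(cl5)**.

### The other eight axioms

Fix $a\in X$ and let $p=x_a$. Let $\alpha=p\cap1$ be its constant term. Let $\beta$ be $1$ if $p$ contains a nonempty set, and $0$ otherwise.

Suppose all rows of $K$ equal the same $k\in\{0,1,n,u\}$. Then $K^\emptyset=1$, and $K^B=k$ for $B\ne\emptyset$. Therefore

$$p[K]=\alpha+\beta k,\qquad (p\cap n)[K]=\beta k .$$

With these formulas, row $a$ of each remaining axiom reads as follows.

| Axiom | Row $a$ | Reason |
|---|---|---|
| (cl1) | $(\alpha+\beta)+(\alpha+\beta n)=\alpha+\beta u$ | $1+n=u$ |
| (cl2) | $1\cap(p+n)=\alpha$ | $1\cap n=0$ |
| (cl6) | $\alpha[y]=\alpha$ | $0[y]=0$ and $1[y]=1$ |
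| (cl7) | $v_av_a=v_a$ | $\{a\}\cup\{a\}=\{a\}$ |
| (cl8) | $((\alpha+\beta)v_a)[y]=(\alpha+\beta)y_a$ | $\alpha+\beta$ is $0$ or $1$ |
| (cl9) | $(p\cap v_a)[\pi]\,v_a=p\cap v_a$ | $p\cap v_a$ is $0$ or $v_a$ |
| (cl10) | $\beta v_a=v_a\cap\beta n$ | $\beta$ is $0$ or $1$, and $v_a\subseteq n$ |
| (cl11) | $\beta n=\beta n$ | trivial |

This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Let $L$ be any c-lattice, and write $\varepsilon(x)=x\cdot\pi$.

**Step 1: terminal elements.** Axiom (cl1) at $x=\sigma$ and axiom (cl2) at $x=0$ say that $\pi$ and $\bar\pi$ are complements. So (cl2) becomes $x\cdot0=x\sqcap\pi$, and $\mathscr N=\{x:x\le\bar\pi\}$. Since $\sigma\cdot0=0$, we have $\sigma\le\bar\pi$.

If $t\le\pi$, then $t=t\cdot0$, so (cl6) and (cl5) give

$$t\cdot y=t,\qquad (x\cdot y)\cdot t=x\cdot(y\cdot t).\tag{2}$$

In particular $\varepsilon(t)=t$. For any $x$ we have $\varepsilon(x)=x\cdot(\pi\cdot0)=\varepsilon(x)\cdot0\le\pi$. Thus $\varepsilon$ is a monotone retraction of $L$ onto $\mathscr T=\{t:t\le\pi\}$. This set is closed under $+$, $\sqcap$ and $\parallel$. By (cl4) with $z=\pi$,

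$$\varepsilon(t\parallel c)=t\parallel\varepsilon(c)\qquad(t\in\mathscr T,\ c\in L).\tag{3}$$

**Step 2: meets.** For $t\in\mathscr T$ and $c,w\in L$,

$$w\le t\parallel c\iff \varepsilon(w)\le t\ \text{ and }\ w\le c .$$

The forward implication holds because $\varepsilon(t\parallel c)\le t\parallel\pi=t$ by (3), and $t\parallel c\le\pi\parallel c=c$. Conversely, (cl3) gives

$$w=w\cdot(\pi\parallel\sigma)\le\varepsilon(w)\parallel w\le t\parallel c.$$

By this equivalence, the two sides of the following identity have the same lower bounds, so they are equal:

$$(s\parallel c)\sqcap(t\parallel c')=(s\sqcap t)\parallel(c\sqcap c')\qquad(s,t\in\mathscr T,\ c,c'\in L).\tag{4}$$

**Step 3: one embedding.** Each $c\in\{\pi,\sigma,U,\bar\pi\}$ satisfies

$$\varepsilon(c)=\pi,\qquad c\parallel c=c.$$

The first equation holds for $\pi$ and $\sigma$, and hence for every $c\ge\sigma$. For the second, (cl7) and (cl3) give $c=c\cdot(\sigma\parallel\sigma)\le c\parallel c$. The reverse inequality is immediate for $\pi$, $\sigma$ and $U$. For $\bar\pi$, axiom (cl4) gives $(\bar\pi\parallel\bar\pi)\cdot0=0\parallel0=0$, so $\bar\pi\parallel\bar\pi\le\bar\pi$.

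For these $c$, define $j_c:\mathscr T\to L$ by $j_c(t)=t\parallel c$. By (3), $\varepsilon(j_c(t))=t$. The map $j_c$ preserves $0$ and $+$ by (P), preserves $\sqcap$ by (4), and preserves $\parallel$ because $c\parallel c=c$. So it is an isomorphism from $\mathscr T$ onto a $(+,\sqcap,\parallel)$-subalgebra with least element $0$ and greatest element $c$.

**Step 4: the images and the maps.** The four images are the four sets of the theorem.

- $j_\pi$ is the identity of $\mathscr T$.
- $j_\sigma(\mathscr T)\subseteq\mathscr S$, with equality because (cl9) says that $d=j_\sigma\varepsilon$ fixes every element of $\mathscr S$.
- $\mathscr V$ is by definition the set of fixed points of $j_U\varepsilon$, which is $j_U(\mathscr T)$.
- Since $\mathscr S\subseteq\mathscr N$, we have $\varepsilon(\mathscr N)=\mathscr T$, and so $d(\mathscr N)=\mathscr S$. By (cl11), $\mathscr V'=j_{\bar\pi}(\varepsilon(\mathscr N))=j_{\bar\pi}(\mathscr T)$.

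Moreover,

$$j_c(t)\cdot\pi=t,\qquad d(j_c(t))=j_\sigma(t),\qquad t\parallel c=j_c(t),\qquad j_\sigma(t)\cdot c=j_c(t),$$

where the last equation is (cl8). So every map in the theorem has the form $j_c(t)\mapsto j_{c'}(t)$. By Step 3 it is an isomorphism with the stated inverse.

Finally, let $x=t\parallel U\in\mathscr V$ with $t\in\mathscr T$, and let $y\in L$. Since $t\le x$, (2) gives

$$t=t\cdot\varepsilon(y)\le x\cdot\varepsilon(y)\le x\cdot\pi=t.$$

By (2) again, $\varepsilon(x\cdot y)=x\cdot\varepsilon(y)=t=\varepsilon(x)\cdot\varepsilon(y)$. This proves Theorem 2. ∎

## 5. Consequences

**Axiom (cl10) is redundant.** Section 4 never uses (cl10). For $y=x\sqcap\bar\pi$, axiom (cl11), identity (4) and $\sigma\le\bar\pi$ give

$$\sigma\sqcap(y\cdot\bar\pi)=(\pi\parallel\sigma)\sqcap(\varepsilon(y)\parallel\bar\pi)=\varepsilon(y)\parallel\sigma ,$$

which is (cl10).

**A hypothesis in [1] can be dropped.** Proposition 9.8 of [1] assumes that $(d(x)\sqcap d(y))\cdot z=(d(x)\cdot z)\sqcap(d(y)\cdot z)$. This holds in every c-lattice: by (cl8) and (4), both sides equal $(\varepsilon(x)\sqcap\varepsilon(y))\parallel z$. In particular, vectors are always closed under meets, which corrects the remark before [1, Lemma 9.3].

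**Associativity.** Calculation (1) needs only that the rows of $T$ are closed under nonempty unions. It therefore also proves the theorem of [4] that $(R\cdot S)\cdot T=R\cdot(S\cdot T)$ for every union-closed $T$.

**Choice cannot be avoided.** The use of the axiom of choice is noted in [1, 2]. Over ZF, Theorem 1 in fact implies it. Let $(F_i)_{i\in I}$ be a nonempty family of nonempty sets, and put

$$X=I\cup\bigcup_iF_i,\qquad R=X\times\{I\},\qquad S=\{(i,\{c\}):i\in I,\ c\in F_i\}.$$

Then $S\cdot\pi=I\times\{\emptyset\}$, so $R\cdot(S\cdot\pi)=\pi\ne0$. Axiom (cl5) with $z=\pi$ forces $R\cdot S\neq0$. A witness for any pair in $R\cdot S$ selects one element from each $F_i$.
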